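\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{Normal subgroups of a polynomial loop group are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a simply connected compact Lie group with simple Lie algebra $\g$, viewed as an
algebraic group over $\RR$, and let $A=\RR[x,y]/(x^2+y^2-1)$ be the ring of real trigonometric
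polynomials. The group $\Gamma=G(A)$ is the {\it polynomial loop group} of $G$~\cite{PS}.
Up to a central extension, it is the unitary form of an affine Kac--Moody group~\cite{KP}.
We describe all abstract normal subgroups of $\Gamma$ when $G$ has rank $\ge 3$ or
$G=\Spin(5)$.

The model for the answer is the isotropic case. For a Chevalley group of rank $\ge2$ over a
commutative ring, with some restrictions at small primes, a subgroup normalized by the elementary
subgroup lies between the relative elementary subgroup and the full congruence subgroup of a
unique ideal~\cite{Vas,Abe}. Stavrova and Stepanov~\cite{SS} extended this {\it standard
description} to reductive groups of isotropic rank $\ge2$. These proofs work with unipotent
elements, and $\Gamma$ has none. For anisotropic groups over arithmetic rings there are the
normal subgroup theorem of Margulis~\cite{Mar} and the results of Kneser~\cite{Kn}, Rapinchuk
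and Tomanov on the congruence subgroup problem (see~\cite{PR}). They concern global fields,
whereas the residue fields of $A$ are $\RR$ and $\CC$. The maximal normal subgroups of the group
of {\it smooth} loops are known~\cite[\S3.4]{PS}, but there one has loops supported on short
arcs. To our knowledge, even the maximal normal subgroups of $\Gamma$ have not been determined.

For an ideal $I$ of $A$, let $\Gamma(I)=G(A,I)$ be the kernel of $G(A)\to G(A/I)$, and put
$$
C(I)=\{g\in\Gamma\mid \Ad g\equiv 1 \bmod I\}.
$$

\begin{thm}\label{th:main}
Let $G$ be different from $\SU(2)$, $\SU(3)$ and $G_2$. A subgroup $N\le\Gamma$ is normal if and
only if
$$
[\Gamma,\Gamma(I)]\le N\le C(I)
$$
for some ideal $I$ of $A$. This ideal is uniquely determined by $N$.
\end{thm}

\begin{cor*}
For such $G$, the maximal normal subgroups of $\Gamma$ are the groups $C(\p)$, where $\p$ is a
maximal ideal of $A$. Every simple quotient of $\Gamma$ is isomorphic to the quotient of $G$ or
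of $G(\CC)$ by its centre.
\end{cor*}

The theorem is false for $\SU(2)$, and $[\Gamma,\Gamma(I)]$ cannot in general be replaced by
$\Gamma(I)$. Both facts are explained at the end of the paper. The groups $\SU(3)$ and $G_2$
are not covered by our method, and we leave these two cases open.

We first treat the spin groups by letting them act on spheres. The use of strong approximation
on spheres, and of reflections to deduce centrality, goes back to Kneser~\cite{Kn}; products of
stabilizers of two vectors are also used in~\cite{ER}. The additional difficulty over $A$ is that
the equations which arise are solvable only if an inequality holds along the whole circle. We
meet it by moving in small steps. The remaining groups are reduced to spin groups by means of
Wolf's symmetric spaces~\cite{Wolf} and Steinberg's theorem on fields of dimension
$\le1$~\cite{St}. The last step of Lemma~\ref{lem:pres} follows the idea of van der
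Kallen's proof that $K_2$ is central~\cite{vdK}.

\section{Polynomial loops and large subgroups}

This section fixes notation and collects some facts that hold for every $G$, including the three
groups excluded above.

Put $z=x+iy$, so that $A\otimes\CC=\CC[z^{\pm1}]$. The ring $A$ is a Dedekind domain. We denote
its fraction field by $K$; thus $K(i)=\CC(z)$. A {\it prime} is a maximal ideal of $A$. A prime
$\p$ is {\it real} if it corresponds to a point of the circle, and {\it complex} if it corresponds
to a pair $\{\alpha,1/\bar\alpha\}$ with $0<|\alpha|<1$. The completion $O_\p$ is then $\RR[[s]]$
or $\CC[[s]]$ respectively. Its fraction field $K_\p$ always carries the $s$-adic topology. Since
$G$ embeds in a compact orthogonal group, all elements of $G(K)$ are semisimple, and
$G(K_\p)=G(O_\p)$ for real $\p$.

An element of $K^*$ is {\it positive} if it takes no negative values on the circle. A quadratic
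form over $K$ is {\it positive} if its values on non-zero vectors are positive. By a theorem of
Witt~\cite{Witt}, a non-degenerate form of dimension $\ge3$ over $K$ is isotropic if it is
indefinite at almost all points of the circle. Consequently,
\begin{equation}\label{eq:witt}
\text{a positive form of dimension $\ge2$ represents every positive element.}
\end{equation}
In particular, positive elements are norms from $K(i)$.

We also use Yamabe's theorem~\cite{Yam}: an arcwise connected subgroup of a Lie group is a
connected Lie subgroup. Its Lie algebra contains the tangent vectors of all smooth curves through
$1$ that lie in the subgroup.

Fix a maximal torus $T\le G$ and a Borel subgroup $B\ge T_\CC$ of $G_\CC$. For a root $\alpha$,
let $G_\alpha\cong\SU(2)$ be the corresponding subgroup of $G$. A {\it long $\SU(2)$} is a
$G$-conjugate of $G_\alpha$ with $\alpha$ long. In the simply laced case all roots count as long.

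\begin{lem}\label{lem:gen}
{\rm(1)} $\Gamma$ is generated by the groups $H(A)$, where $H$ is a long $\SU(2)$. It is the normal
closure of $G$, and it is perfect.

{\rm(2)} $G(K)$ is generated by the groups $G_\alpha(K)$, and $G(K(i))=G(K)B(K(i))$.

{\rm(3)} The map $\Gamma\to G(A/I)$ is surjective for every $I\ne0$.
\end{lem}
\begin{proof}
(1) The group $\Gamma$ is generated by the copies of $\SU(2)$ attached to the simple affine
roots; see~\cite[\S5.2]{PS} or~\cite{KP}. All but one of them lie in $G$, which is generated by
its long $\SU(2)$'s. The last one lies in $G_\alpha(A)$, where $\alpha$ is the highest root. It
meets $G$ in a circle, and it is generated by its own conjugates of that circle. All these copies
of $\SU(2)$ are perfect.

(2) Since positive elements are norms, the Gram--Schmidt process gives the second assertion for
$\SU(2)$. Hence the parabolic subgroup of $G(K(i))$ attached to a simple root $\alpha$ equals
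$G_\alpha(K)B(K(i))$. These parabolic subgroups generate $G(K(i))$, so
$G(K(i))=\langle G_\alpha(K)\rangle B(K(i))$. Finally, $G(K)\cap B(K(i))=T(K)$ is the product of
its intersections with the groups $G_\alpha(K)$, $\alpha$ simple.

(3) The target is a connected Lie group with Lie algebra $\g\otimes A/I$. For $c\in\CC$ and
$m\in\mathbb Z$, the matrix
$\left(\begin{smallmatrix}0&cz^m\\-\bar cz^{-m}&0\end{smallmatrix}\right)$ has constant square, so
it generates a one-parameter subgroup of $G_\alpha(A)$. As $\alpha,c,m$ vary, these elements span
$\mathfrak m\otimes A$, where $\mathfrak m$ is the sum of the root planes of $\g$. They therefore
generate the Lie algebra $\g\otimes A$, and Yamabe's theorem applies.
\end{proof}

Call a subgroup $N\le G(K)$ {\it large} if it is not central and is normalized by $\Gamma(I)$ for
some $I\ne0$.

\begin{lem}\label{lem:large}
Large subgroups are Zariski dense in $G_K$. Their class contains all $\Gamma(I)$, $I\neq0$, and is
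closed under automorphisms of $G$, conjugation by $G(K)$, and finite intersections.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:gen}~(3), $\Gamma(I)$ is dense in $G(O_\p)$ for $\p\nmid I$, hence Zariski dense.
So the Zariski closure of a large subgroup is normal and non-central, that is, equal to $G_K$.
Automorphisms of $G$ preserve $\Gamma(I)$. Clearing denominators shows that every $G(K)$-conjugate
of $\Gamma(I)$ contains some $\Gamma(I')$, $I'\ne0$.

Let $N_1,N_2$ be large and normalized by $\Gamma(I)$, and let $\nu\in N_1$ be non-central. For a
small enough $I'\neq 0$ we have $[\nu,\Gamma(I')]\subseteq N_1\cap\Gamma(I)$. These commutators are
not all central, since $\Gamma(I')$ is Zariski dense and $G$ is connected with finite centre. Thus
$N_1\cap\Gamma(I)$ is large, and so is $N_2\cap\Gamma(I)$. The commutator subgroup of these two
groups is Zariski dense and lies in $N_1\cap N_2$.
\end{proof}

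\section{Spin groups and strong approximation}

Throughout this section $G=\Spin(n)$, $n\ge5$. It acts on $V=K^n$ with the standard scalar product
$(-,-)$, and $q(v)=(v,v)$. A {\it unit vector} is a vector $a\in A^n$ with $q(a)=1$. We write
$\Gamma_a(I)$ for its stabilizer in $\Gamma(I)$.

Let $k$ be $K$ or $K_\p$. A non-degenerate subspace of $k^n$ of dimension $\ge2$ represents every
product of non-zero values of $q$. For $K$ this is~\eqref{eq:witt}. Over $\RR((s))$ sums of squares
are squares, and over $\CC((s))$ binary forms are universal. It follows that
\begin{equation}\label{eq:trans}
\Spin(W)(k)\text{ is transitive on }\{w\in W\otimes k\mid q(w)=d\}
\end{equation}
for $W\le V$ of dimension $\ge3$ and $d\in k^*$. Indeed, the special orthogonal group is transitive,
and the spinor norm can be corrected by two reflections that fix $w$.

\begin{lem}\label{lem:sa}
If $W\le V$ has dimension $\ge3$, then $\Spin(W)(K)$ is dense in the restricted product of the groups
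$\Spin(W)(K_\p)$ over all primes $\p$.
\end{lem}
\begin{proof}
It is enough to show that the closure contains each local factor.

Let $\dim W=3$. By~\eqref{eq:witt}, $W\cong\langle1,1,d\rangle\cong\langle d,d,d\rangle$, so
$\Spin(W)\cong\SU(2)_K$. By Lemma~\ref{lem:gen}~(3) the closure contains $\prod_\p\SU(2)(O_\p)$,
which settles the real primes. For $\p=\{\alpha,1/\bar\alpha\}$ put $b=(z-\alpha)/(1-\bar\alpha z)$.
The element $\mathrm{diag}(b,b^{-1})\in\SU(2)(K)$ is integral outside $\p$. By the Cartan
decomposition, together with $\SU(2)(O_\p)$ it generates $\SU(2)(K_\p)\cong\SL_2(\CC((s)))$.

In general, an element of $\Spin(W)(K_\p)$ is a product $v_1\cdots v_{2r}$ in the Clifford algebra
with $\prod q(v_i)=1$. We use induction on $r$. After an arbitrarily small perturbation, we may assume
that the first three factors (both factors, if $r=1$) lie in $W'\otimes K_\p$ for a three-dimensional
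$W'\le W$. Here the condition on the norms is restored by a scalar close to $1$. The closure
contains $\Spin(W')(K_\p)$, which settles $r=1$. For $r>1$ choose $v\in W'\otimes K_\p$ with
$q(v)=q(v_1)q(v_2)q(v_3)$. Then $v_1v_2v_3v^{-1}\in\Spin(W')(K_\p)$, and the inductive hypothesis
applies to $vv_4\cdots v_{2r}$.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $\Sigma$ be a finite set of primes.

{\rm(1)} Let $W\le V$ have dimension $\ge3$, and let $d$ be positive. Suppose given, for every $\p$,
a vector $w_\p\in W\otimes K_\p$ with $q(w_\p)=d$, integral for $\p\notin\Sigma$. Then there is
$w\in W$ with $q(w)=d$ that is integral outside $\Sigma$ and arbitrarily close to $w_\p$ for
$\p\in\Sigma$.

{\rm(2)} Let $a$ and $c\ne\pm a$ be unit vectors, and let $\Sigma$ contain the prime divisors of
$I\ne0$. There are open neighbourhoods $\Omega_\p\subseteq O_\p^n$ of $c$, $\p\in\Sigma$, with the
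following property. Suppose that unit vectors $u,v\ne\pm a$ lie in all $\Omega_\p$, satisfy
$(a,u)=(a,v)$, and are not congruent to $\pm a$ modulo any complex prime outside $\Sigma$.
Then $v\in\Gamma_a(I)u$.
\end{lem}
\begin{proof}
(1) By~\eqref{eq:witt} there is $w_0\in W$ with $q(w_0)=d$. If $\p\in\Sigma$ or $w_0$ is not integral
at $\p$, use~\eqref{eq:trans} to choose $g_\p\in\Spin(W)(K_\p)$ with $g_\p w_0=w_\p$. Otherwise put
$g_\p=1$. Approximate $(g_\p)$ by $g\in\Spin(W)(K)$ and take $w=gw_0$.

(2) Let $u',v'$ be the components of $u,v$ in $a^\perp$, so that $q(u')=q(v')\ne0$. For each $\p$ we
find $g_\p\in G(O_\p,IO_\p)$ that fixes $a$ and sends $u'$ to $v'$.

For $\p\in\Sigma$ take
$$
g_\p=\frac{(u'+v')\,u'}{\sqrt{q(u'+v')\,q(u')}}.
$$
With the appropriate square root, this element is defined and close to $1$ when $u$ and $v$ are close
to $c$. This determines $\Omega_\p$. For real $\p\notin\Sigma$ use~\eqref{eq:trans} and
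$G(K_\p)=G(O_\p)$. For complex $\p\notin\Sigma$, the vectors $u',v'$ are primitive in a unimodular
$\CC[[s]]$-lattice of rank $n-1$. The scheme of primitive vectors of a given norm is smooth, and its
special fibre, a quadric or a punctured cone, is a single orbit of $\Spin_{n-1}(\CC)$. So $g_\p$
exists by Hensel's lemma.

By~\eqref{eq:trans} some $g_0\in\Spin(a^\perp)(K)$ sends $u'$ to $v'$. Then $(g_0^{-1}g_\p)$ is an
adelic point of the spin group of $\langle a,u\rangle^\perp$, a space of dimension $n-2\ge3$.
Approximate it by a $K$-point $h$. Then $g_0h\in\Gamma_a(I)$ sends $u$ to $v$.
\end{proof}

The next lemma is the main step for the spin groups.

\begin{lem}\label{lem:sphere}
Let $e$ and $b\ne\pm e$ be unit vectors, let $I\ne0$, and let
$\Delta=\langle\Gamma_e(I),\Gamma_b(I)\rangle$. There is a non-zero $j\in A$ such that every unit
vector congruent to $e$ modulo $j$ lies in $\Delta e$.
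\end{lem}
\begin{proof}
By Lemma~\ref{lem:sa} the orbit $\Gamma_b(I)e$ is infinite, while it has at most two points in the
plane $\langle e,b\rangle$. Choose $c$ in this orbit outside the plane. The group $\Gamma_c(I)$ is a
$\Delta$-conjugate of $\Gamma_e(I)$, so it lies in $\Delta$. Put
$$
\sigma=(e,b)=(c,b),\qquad t_0=(c,e),\qquad W=\langle e,b\rangle^\perp .
$$
Let $m(t)$ be the vector in the span of $e,b$ with $(m(t),e)=t$ and $(m(t),b)=\sigma$, and put
$d(t)=1-q(m(t))$. This is a quadratic polynomial in $t$ over $K$, and $d(t_0)=q(c-m(t_0))$ is positive.

Let $\Sigma$ be the set of prime divisors of $(1-\sigma^2)(1-t_0^2)I$. Choose neighbourhoods
$\Omega_\p$ of $c$ as in Lemma~\ref{lem:orbit}~(2), suitable both for $a=e$ and for $a=b$. Take for
$j$ a small real multiple of a sufficiently divisible non-zero element of $A$, so that the following
conditions hold.

\quad(a) $j$ does not divide $1-t_0^2$.

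\quad(b) If $\eta\in A$ and $|\eta|\le1$ on the circle, then $d(t_0+j\eta)/d(t_0)\ge1/2$ on the circle.

\quad(c) For $\p\in\Sigma$, the set $\Omega_\p$ contains $c+jO_\p^n$, and it contains
$m(t)+w_\p(t)$ for all $t\in t_0+jO_\p$, where
$$
w_\p(t)=\sqrt{d(t)/d(t_0)}\,\bigl(c-m(t_0)\bigr)
$$
and the square root is close to $1$.

\smallskip
{\it Step 1. Every unit vector $u=c+j\delta$ with $\delta\in A^n$ and $q(\delta)\le1$ on the circle
lies in $\Delta c=\Delta e$.}

We first arrange that $u\not\equiv\pm e$ modulo every complex $\p\notin\Sigma$. Replacing $u$ by $gu$
with $g\in\Gamma_c(I)$ preserves the hypothesis and the element $r=(u,c)$. A congruence
$gu\equiv\pm e$ forces $\p$ to divide $r^2-t_0^2$. This element is non-zero by (a), since
$r\equiv1\bmod j$. So only finitely many primes matter, and they do not depend on $g$. At each of
them $1-r^2\equiv1-t_0^2$ is a unit, so the reduction of $u$ has an infinite orbit under the
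stabilizer of $c$. Lemma~\ref{lem:sa} now provides a suitable $g$.

Put $t=(u,e)$. By (b), $d(t)$ is positive. We apply Lemma~\ref{lem:orbit}~(1) to $W$ and $d(t)$, with
the complex primes dividing $d(t)$ added to the finite set. For $\p\in\Sigma$ take $w_\p=w_\p(t)$.
For $\p\notin\Sigma$, the vectors $e,b$ span a unimodular sublattice of $O_\p^n$, so $m(t)$ and $d(t)$
are integral. If such a $\p$ is real, every $w_\p$ of norm $d(t)$ is integral. If it is complex, the
orthogonal complement of that sublattice contains a hyperbolic plane, and we take a primitive $w_\p$
of norm $d(t)$ there.

We obtain $w\in W$ such that $v=m(t)+w$ is a unit vector lying in all $\Omega_\p$, and such that $w$
is non-zero modulo every complex $\p\notin\Sigma$. Modulo these primes $v\not\equiv\pm e$ and
$v,c\not\equiv\pm b$. Since $(v,b)=(c,b)$ and $(v,e)=(u,e)$, Lemma~\ref{lem:orbit}~(2) gives
$$
v\in\Gamma_b(I)c,\qquad u\in\Gamma_e(I)v .
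$$

{\it Step 2.} The group $\Delta$ preserves $A^n$ and $q$, so Step 1 remains true with $c$ replaced by
any point of $\Delta e$. Let $u=e+j\delta$ be a unit vector, where $\delta\in A^n$ is now any
non-zero vector.

There is $\delta'\in A^n$ orthogonal to $e$ and $\delta$ with $q(\delta')=q(\delta)$. By
Lemma~\ref{lem:orbit}~(1) it suffices to check this locally. At a real prime every solution is
integral. At a complex prime the relevant lattice contains the orthogonal complement of a primitive
vector in a unimodular lattice of rank $n-1$. The reduction of the form on this complement has rank
$\ge n-3\ge2$, so the complement contains a hyperbolic plane.

Since $q((1-\lambda)e+\lambda u)=1-\lambda(1-\lambda)q(u-e)$, the vectors
$$
u_\lambda=e+j\bigl(\lambda\delta+\sqrt{\lambda(1-\lambda)}\,\delta'\bigr),\qquad 0\le\lambda\le1,
$$
are unit vectors. If $|\lambda-\mu|$ is small enough, then $q((u_\lambda-u_\mu)/j)\le1$ on the circle.
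Finitely many applications of Step 1 therefore lead from $u_0=e$ to $u_1=u$.
\end{proof}

The two factors of the standard subgroup $\Spin(4)=\SU(2)\times\SU(2)$ are long $\SU(2)$'s of $G$.

\begin{lem}\label{lem:spin}
Let $N\le G(K)$ be large.

{\rm(1)} For every long $\SU(2)$ $H\le G$, the group $N\cap H(K)$ is not central in $H$.

{\rm(2)} For every $I\ne0$ there is $J\ne0$ with $\Gamma(J)\subseteq N\cdot\Spin(4)(A,I)$.

{\rm(3)} If $N$ is a normal subgroup of $\Gamma$, then $[\Gamma,\Gamma(J)]\le N$ for some $J\ne0$.
\end{lem}
\begin{proof}
Let $e\in\RR^n$ be a constant unit vector, and let $\tau$ be the automorphism of $G$ induced by the
reflection in $e$. It fixes $\Spin(e^\perp)$ pointwise. Take any $I\ne0$ such that $\Gamma(I)$
normalizes $N$, and put $N_0=N\cap\tau(N)\cap\Gamma(I)$. This group is large, so $b=\nu e\ne\pm e$ for
some $\nu\in N_0$. As $\Gamma_b(I)=\nu\Gamma_e(I)\nu^{-1}$, the group $N_0\Gamma_e(I)$ contains the
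group $\Delta$ of Lemma~\ref{lem:sphere}. Hence, for $J=jI$,
\begin{equation}\label{eq:tau}
\Gamma(J)\le N_0\Gamma_e(I),\qquad\text{and so}\qquad \tau(g)g^{-1}\in N_0\quad\text{for }g\in\Gamma(J).
\end{equation}

(1) After conjugation, $H$ is a factor of $\Spin(4)$. Take $e\in\RR^4$. Then $\tau(H)$ is the other
factor, which commutes with $H$. By~\eqref{eq:tau}, $N$ contains the commutator subgroup of $H(A,J)$,
and this subgroup is Zariski dense in $H$.

(2) For $n=5$ this is~\eqref{eq:tau}, since we may shrink $I$. For $n>5$, the group
$N\cap\Spin(n-1)(K)$ is large in $\Spin(n-1)$ by (1), and we combine~\eqref{eq:tau} with induction
on $n$.

(3) Take $I=A$. By~\eqref{eq:tau}, $\tau$ acts trivially on the normal subgroup $\Gamma(J)N_0/N_0$ of
$\Gamma/N_0$. Hence so do the elements $g\tau(g)^{-1}$, $g\in G$, which are not all central. The
elements of $\Gamma$ acting trivially form a normal subgroup. It contains $G$, because $G$ is perfect
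and simple modulo its centre. By Lemma~\ref{lem:gen}~(1) it is all of $\Gamma$.
\end{proof}

\section{Long root subgroups and blocks}

From now on $G$ is as in Theorem~\ref{th:main}. We fix a subgroup $S\le G$ isomorphic to a spin group,
as follows. If $G=\Spin(n)$, put $S=G$. In $\Sp(n)$, $n\ge3$, take the standard
$\Sp(2)\cong\Spin(5)$. In $\SU(n)$, $n\ge5$, take the standard $\SU(4)\cong\Spin(6)$. In $F_4$, $E_6$,
$E_7$, $E_8$ take the subgroup $\Spin(8)$ attached to a subsystem $D_4$ of long roots.

We call the $G$-conjugates of $S$ {\it blocks}. A long $\SU(2)$ of a block is a long $\SU(2)$ of $G$,
and we say that it {\it belongs} to the block. Every $G_\alpha$ lies in a block. This is clear except
for a short root of $F_4$. In that case $G_\alpha$ is conjugate to the standard
$\Spin(3)\le\Spin(9)$, and hence to a subgroup of $\Spin(8)$.

\begin{lem}\label{lem:pair}
Any two long $\SU(2)$'s belong to a common block.
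\end{lem}
\begin{proof}
We may assume $G\ne S$. The long $\SU(2)$'s of $G$ form a compact symmetric space, the symmetry at $H$
being conjugation by $-1\in H$~\cite{Wolf}. Those belonging to $S$ form a totally geodesic subspace,
which is the analogous space for $S$. The two spaces have the same rank~\cite[Ch.~X, Table V]{Hel}.
Indeed, the rank is $1$ for $\Sp(n)$, $n\ge2$, it is $2$ for $\SU(n)$, $n\ge4$, and it is $4$ for
$\Spin(8)$, $F_4$, $E_6$, $E_7$, $E_8$. Any two points lie on a maximal flat, and $G$ is transitive on
the maximal flats.
\end{proof}

Let $\cc$ be the quotient of the direct sum $\bigoplus_H\h$ of the Lie algebras of all long $\SU(2)$'s
by the following relations: a finite sum of elements from subgroups belonging to one block is zero
whenever it is zero in $\g$.

\begin{lem}\label{lem:lie}
The natural map $\cc\to\g$ is an isomorphism.
\end{lem}
\begin{proof}
The group $G$ acts on $\cc$, and the map is equivariant and surjective. The summands belonging to a
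block span a copy of the Lie algebra of that block in $\cc$. So, by Lemma~\ref{lem:pair}, for each
long $\SU(2)$ $H$ every element of $\cc$ lies in a finite-dimensional continuous $H$-submodule.

By compactness, $G=H_1\cdots H_m$ for suitable long $\SU(2)$'s $H_i$. Hence the $G$-translates of one
summand $\h$ span a finite-dimensional space, and this space is $\cc$. The representation of $G$ on
$\cc$ is continuous, because its composition with the quotient map $H_1\times\dots\times H_m\to G$ is
continuous. Thus $\g$ acts on $\cc$.

For $X,Y$ in two of the summands, denote their classes by $\bar X,\bar Y$. Computing in a common block
gives $X\cdot\bar Y=-Y\cdot\bar X$. If $\sum Y_l=0$ in $\g$, it follows that
$$
X\cdot\sum\bar Y_l=-\Bigl(\sum Y_l\Bigr)\cdot\bar X=0 .
$$
So $G$ acts trivially on the kernel of $\cc\to\g$. By complete reducibility this kernel is also a
quotient of $\cc$. Each $\h$ maps to zero in it, being a non-trivial simple $H$-module. Hence the
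kernel is zero.
\end{proof}

\begin{lem}\label{lem:pres}
Let $J\ne0$, and let $M$ be the normal closure of $S(A,J)$ in $\Gamma$. Then
$[\Gamma,\Gamma(J)]\le M$.
\end{lem}
\begin{proof}
Put $Q=\Gamma/M$. We must show that the kernel of $\pi\colon Q\to G(A/J)$ is central. Let $L$ be a
block or a long $\SU(2)$. By Lemma~\ref{lem:gen}~(3), the map $L(A)\to Q$ induces a homomorphism
$\varphi_L\colon L(A/J)\to Q$, and $\pi\varphi_L$ is the inclusion. If $H$ belongs to a block $L$, then
$\varphi_H$ is the restriction of $\varphi_L$. Below, $H$ runs over all long $\SU(2)$'s.

Write $A/J$ as a product of local rings $D$, and let $Q_D$ be generated by the groups
$\varphi_H(H(D))$. The groups $Q_D$ generate $Q$ by Lemma~\ref{lem:gen}~(1), and they commute with each
other by Lemma~\ref{lem:pair}. Since $\pi(Q_D)\le G(D)$, it suffices to show that $Z=Q_D\cap\ker\pi$ is
central in $Q_D$.

We have $D\cong\kappa[s]/(s^k)$, where $\kappa$ is $\RR$ or $\CC$. Put $L^l=L(D,s^lD)$. Then
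$L(D)=L(\kappa)\ltimes L^1$, and $L^l/L^{l+1}\cong\mathrm{Lie}(L)\otimes\kappa$ for $1\le l<k$. Let
$U^l$ be generated by all $\varphi_H(H^l)$, and let $P$ be generated by all $\varphi_H(H(\kappa))$.

For a block $L$, the group $L^l$ is generated by the $H^l$ with $H$ belonging to $L$, since the
corresponding $\h$ span $\mathrm{Lie}(L)$. Thus $\varphi_L(L^l)\le U^l$. Lemma~\ref{lem:pair}, applied
to pairs of generators, now shows that $U^l$ is normal in $Q_D$ and $[U^1,U^l]\le U^{l+1}$. Therefore
$U^l/U^{l+1}$ is abelian, and for $l<k$ there are homomorphisms
$$
\cc\otimes\kappa\twoheadrightarrow U^l/U^{l+1}\xrightarrow{\ \pi\ }\g\otimes\kappa .
$$
Their composition is injective by Lemma~\ref{lem:lie}. As $U^k=1$, the map $\pi$ is injective on $U^1$.
From $Q_D=PU^1$ we get $Z\le P$, and moreover $[Z,U^1]\le Z\cap U^1=1$. It remains to see that $Z$
centralizes $P$.

Let $\kappa=\RR$. For $h\in H_1(\RR)$ and $g\in H(\RR)$, a computation in a common block gives
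$$
\varphi_{H_1}(h)\,\varphi_H(g)\,\varphi_{H_1}(h)^{-1}=\varphi_{hHh^{-1}}(hgh^{-1}).
$$
So $P$ permutes its generators through $\pi$, and $Z$ fixes them.

Let $\kappa=\CC$. A unipotent element $g\ne1$ of $H(\CC)$ determines $H$, because $g$ and its complex
conjugate generate a Zariski dense subgroup of $H(\CC)$. So we may write $\tilde g=\varphi_H(g)$, and
these elements generate $P$. Let $h\in H_1(\CC)$, and let $L$ be a block to which $H$ and $H_1$ belong.
By the Iwasawa decomposition, $L$ is transitive on the long root subgroups of $L(\CC)$. Hence
$hgh^{-1}\in H_2(\CC)$ for some $H_2$ belonging to $L$, and
$$
\varphi_{H_1}(h)\,\tilde g\,\varphi_{H_1}(h)^{-1}=\widetilde{hgh^{-1}} .
$$
Again $Z$ fixes the generators of $P$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

To apply the previous sections we need non-central elements of $N$ inside a block.

\begin{lem}\label{lem:extract}
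If $N\le G(K)$ is large and $H$ is a long $\SU(2)$, then $N\cap H(K)$ is not central in $H$.
\end{lem}
\begin{proof}
We use induction on the rank. By Lemma~\ref{lem:spin}~(1) we may assume that $G$ is not a spin group.
Put
$$
X=\{g\in G(K)\mid g^{-1}Ng\cap H(K)\text{ is not central in }H\}.
$$
Suppose that $g\in X$ and that $H$ belongs to a block $L$. Then $g^{-1}Ng\cap L(K)$ is large in $L$.
Lemma~\ref{lem:spin}~(1), applied to its $L(K)$-conjugates, gives $gL(K)\subseteq X$. Thus the group
$\{h\in G(K)\mid Xh=X\}$ contains $L(K)$ for all such $L$. By Lemma~\ref{lem:pair} these blocks generate
$G$. So this group contains $G$, hence the $K$-points of all blocks, hence $G(K)$ by
Lemma~\ref{lem:gen}~(2).

It is therefore enough to prove $X\ne\varnothing$. By Lemma~\ref{lem:spin}~(1), this holds as soon as
some $G(K)$-conjugate of $N$ contains a non-central $K$-point of a block.

Choose $\theta\in G$ with central square whose centralizer $G^\theta$ has the following type.
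$$
\begin{array}{c|c|c}
G&G^\theta&2\dim G^\theta-\dim G\\ \hline
\Sp(n),\ n\ge3&\Sp(1)\times\Sp(n-1)&2n^2-7n+8\\
\SU(n),\ n\ge5&\UU(n-1)&(n-1)(n-3)\\
F_4&\Spin(9)&20\\
E_6&\Spin(10)\cdot\UU(1)&14\\
E_7&E_6\cdot\UU(1)&25\\
E_8&E_7\cdot\SU(2)&24
\end{array}
$$
Replacing $N$ by $N\cap\theta N\theta^{-1}$, we may assume that $\theta$ normalizes $N$. By Zariski
density there is $\nu\in N$ such that $\gamma=\nu\theta\nu^{-1}\theta^{-1}\in N$ has non-central square.

Let $G=\Sp(n)$. Then $\gamma$ is a product of two reflections in a hermitian space over the division
algebra $\mathbb H\otimes K$, so it is trivial on the orthogonal complement of a plane. By the
Gram--Schmidt process and~\eqref{eq:witt}, it is $G(K)$-conjugate to an element of $\Sp(2)(K)$. This
element is non-central, since $\gamma^2\neq1$, and we are done.

In the other cases $G$ has rank $\ge4$. The connected centralizer of $\gamma$ is reductive. Its
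dimension is at least $\dim(G^\theta\cap\nu G^\theta\nu^{-1})$, which by the table exceeds the rank, so
it is not a torus. Every connected reductive group over the $C_1$-field $K(i)=\CC(z)$ is
quasi-split~\cite{St}. So $\gamma$ commutes with a non-trivial cocharacter defined over $K(i)$, and
therefore lies in a proper parabolic subgroup of $G_{K(i)}$. By Lemma~\ref{lem:gen}~(2), after
conjugating $N$ by an element of $G(K)$, this parabolic subgroup contains $B$. Then $\gamma$ also lies
in its complex conjugate. Hence $\gamma\in R(K)$, where $T\le R\le G$ is the compact form of a proper
standard Levi subgroup.

If $\gamma$ fails to centralize some simple factor of $R$, call this factor $G_1$. Otherwise
$\gamma\in T(K)$, and we take for $G_1$ a subgroup $G_\alpha$, with $\alpha$ simple, that $\gamma$ does
not centralize. In both cases the commutators of $\gamma$ with a small congruence subgroup of $G_1(A)$
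show that $N\cap G_1(K)$ is not central in $G_1$.

The Dynkin diagram of $G_1$ lies in a connected proper subdiagram with at least three nodes. Let $G'$ be
the corresponding simple subgroup of $G$. Then $N\cap G'(K)$ is large in $G'$. By induction, $N$
contains a non-central element of $G_\beta(K)$ for some root $\beta$, and $G_\beta$ lies in a block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use twice the fact that the second centre of a perfect group equals its centre. Applied to
$\Gamma/[\Gamma,\Gamma(I)]$, it gives $[\Gamma,C(I)]=[\Gamma,\Gamma(I)]$. So every subgroup between
$[\Gamma,\Gamma(I)]$ and $C(I)$ is normal.

Conversely, let $N$ be normal, and let $I$ be the ideal generated by the entries of the matrices
$\Ad\nu-1$, $\nu\in N$. Then $N\le C(I)$. If $I=0$, there is nothing more to prove. So let $I\ne0$, in
which case $N$ is large.

By Lemma~\ref{lem:extract}, $N\cap S(A)$ is a non-central normal subgroup of $S(A)$. By
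Lemma~\ref{lem:spin}~(3) there is $J_0\ne0$ such that $[L(A),L(A,J_0)]\le N$ for $L=S$, and hence, by
conjugation, for every block $L$. Lemmas~\ref{lem:pair} and~\ref{lem:gen}~(1) then show that $H(A,J_0)$
is central in $\Gamma$ modulo $N$ for every long $\SU(2)$ $H$. By Lemma~\ref{lem:spin}~(2) the same is
true of $S(A,J)$ for some non-zero $J\subseteq I$. By Lemma~\ref{lem:pres} the image of $\Gamma(J)$ lies
in the second centre of $\Gamma/N$. Therefore
\begin{equation}\label{eq:J}
[\Gamma,\Gamma(J)]\le N .
\end{equation}

The image $\bar N$ of $N$ is normal in the connected Lie group $G(A/J)$. The normal subgroup
$[\bar N,G(A/J)]\le\bar N$ is arcwise connected, so it is a Lie subgroup. Its Lie algebra is an ideal of
$\g\otimes A/J$ that contains the images of all $\Ad\nu-1$, $\nu\in N$. Since $\g$ is absolutely simple,
this ideal has the form $\g\otimes\mathfrak b$ for an ideal $\mathfrak b$ of $A/J$, and then
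$\mathfrak b\supseteq I/J$. Hence $\bar N$ contains the connected group $G(A/J,I/J)$. This means that
$\Gamma(I)\le N\Gamma(J)$, and~\eqref{eq:J} gives $[\Gamma,\Gamma(I)]\le N$.

For uniqueness it suffices to show that $[\Gamma,\Gamma(I)]\le C(I')$ implies $I\subseteq I'$. We may
assume $I\ne0$, and then $I'\ne0$ by Lemma~\ref{lem:large}. The image of $\Gamma(I)$ in $G(A/I')$ is the
connected subgroup with Lie algebra $\g\otimes(I+I')/I'$. Its commutators with $G(A/I')$ lie in the
centre, which is finite. So this Lie algebra is central, and hence zero.
\end{proof}

The corollary follows at once. A proper normal subgroup has $I\ne A$, because $\Gamma$ is perfect, so it
lies in some $C(\p)$. By Lemma~\ref{lem:gen}~(3), $\Gamma/C(\p)$ is one of the two simple groups named.

\begin{rem*}
Let $G=\SU(2)$. The action on the tree of $\SL_2(\CC((z)))$ shows that $\Gamma=\SU(2)*_T\SU(2)$, and $T$
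meets one of its conjugates in $\{\pm1\}$. Such an amalgam is acylindrically hyperbolic~\cite{MO}, so
every finitely generated group embeds in one of its quotients~\cite{DGO}. If Theorem~\ref{th:main} held
for $\SU(2)$, every quotient would be a central extension of a linear group. By Malcev's theorem on
residual finiteness, such a group contains no infinite finitely generated simple group.
\end{rem*}

\begin{rem*}
Let $G=\SU(n)$, $n\ge4$, and $\p=\{\alpha,1/\bar\alpha\}$. Then $[\Gamma,\Gamma(\p)]\ne\Gamma(\p)$.
Otherwise, by the five-term exact sequence, evaluation at $\alpha$ would map $H_2(\Gamma,\mathbb Z)$ onto
$K_2(\CC)$. This map factors through $K_2(\CC[z^{\pm1}])=K_2(\CC)\oplus\{z,\CC^*\}$. Evaluation at $z=1$
shows that the first component comes from $\SU(n)$, so it is fixed by complex conjugation. Thus for each
$\xi$ in the image, $\xi-\bar\xi$ is a sum of two symbols. Now take $\xi=\{a_1,a_2\}+\{a_3,a_4\}$, where
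the $a_i$ and $\bar a_i$ are algebraically independent over $\mathbb Q$. The form
$\mathrm{dlog}(\xi-\bar\xi)\in\Omega^2_{\CC/\mathbb Q}$ has rank $8$, whereas a sum of two symbols gives
rank at most $4$.
\end{rem*}

\end{document}
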